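\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper, total={6.5in, 9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\supp}{Supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Distance Reduction by Counting Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clarke and Kosta proved that a minimal Markov basis of a complete intersection monomial curve is distance reducing as soon as it reduces the distance of the circuits. We give a short proof that does not use gluings. A pigeonhole argument matches the moves with all but one of the coordinates, a walk inside a fiber shows that the basis is triangular, and the distance of any kernel element is then reduced by one of two explicit moves. We also recover the description of these bases by gluings and inequalities.
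\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Markov bases entered Algebraic Statistics with the work of Diaconis and Sturmfels \cite{DS}, who used them to run random walks on the fibers of an integer matrix. A Markov basis joins any two points of a fiber, but the route may be long. Takemura and Aoki \cite{TA} singled out the \textit{distance reducing} bases, for which two distinct points of a fiber can always be brought closer by one move. This is a condition on infinitely many pairs of points. Clarke and Kosta \cite{CK} showed that, for a complete intersection monomial curve in $\mathbb A^n$, only the $\binom n2$ circuits need to be tested. Clarke, Kosta and Milner \cite{CKM} have since obtained the analogous statement for complete intersection toric ideals of graphs.

\subsection{Our results}

We give a new proof of the main theorem of \cite{CK}, which is Corollary~5.2 of that paper.

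\begin{theorem*}[Theorem~\ref{thm: main}]
Suppose that the toric ideal of $A \in \ZZ^{1\times n}$ is a complete intersection. A minimal Markov basis for $A$ is distance reducing exactly when it reduces the distance of every circuit of $A$.
\end{theorem*}

The only earlier proof that we know is the one in \cite[Sections~4 and~5]{CK}. It starts from the decomposition of a complete intersection into iterated gluings, which goes back to Delorme \cite{Delorme}. It uses a game on sign matrices and decorated gluing trees to pass to a special type of gluing, and treats that type by nested inductions on a system of conditions $R_{i,j}$.

Our proof needs none of these tools. The complete intersection hypothesis is used only to say that there are $n-1$ moves, and the argument has three steps.
\begin{enumerate}
\item We attach to each move at most one coordinate, its \textit{pivot}, so that a circuit can only be reduced by a move whose pivot lies in its support. The $n-1$ moves must then have $n-1$ different pivots.
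\item Since the fibers are connected, the pivots can be ordered to make the basis triangular.
\item We expand a kernel element in this basis. The last positive and the last negative coefficient pick out a circuit, and the move that reduces this circuit also reduces the given element.
\end{enumerate}

Each step has antecedents. A pigeonhole count on the two sides of a gluing appears in \cite[Lemma~5.7]{CK}, and the last negative coefficient is used in the proof of \cite[Theorem~4.5]{CK}. The statement behind step (2) can be deduced from the work of Fischer and Shapiro on mixed dominating matrices \cite{FS}; see \cite[Theorem~4.7]{GT} and \cite[Section~8]{PPW} for related results. We prove it directly by a `first firing' argument of the kind familiar from chip-firing \cite{BL}. What is new is that we count once, over the whole basis, and let the pivots determine the order of the coordinates. In this order only the $i$th and $j$th moves can reduce the circuit supported on $\{i,j\}$, which is why the case analysis disappears.

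\subsection{Paper outline}

Section~\ref{sec: prelim} contains the definitions and a form of the triangle inequality. The theorem is proved in Section~\ref{sec: ci}, and nothing after that section is needed for it. In Section~\ref{sec: first kind} we derive the two intermediate theorems of \cite{CK} as by-products. In Section~\ref{sec: discussion} we comment on the hypotheses and on weighted norms.

\section{Preliminaries}\label{sec: prelim}

\noindent\textbf{Notation.}
Let $\NN=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$. A vector $z\in\ZZ^n$ has coordinates $(z)_p$, positive and negative parts $z^+,z^-\in\NN^n$ with $z=z^+-z^-$, and norm $\|z\|=\sum_p|(z)_p|$. Vectors are compared coordinatewise.

Fix $A=\begin{pmatrix}a_1&\dots&a_n\end{pmatrix}\in\ZZ^{1\times n}$ with integer kernel $\ker(A)$. We keep the standing assumption $\ker(A)\cap\NN^n=\{0\}$ of \cite{CK}, so we may take the entries of $A$ to be positive. They need not be distinct. A \textit{move} is a nonzero element $u\in\ker(A)$; both $u^+$ and $u^-$ are then nonzero. Up to sign, the \textit{circuits} of $A$ are the moves
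\[
z_{i,j}=\frac{a_je_i-a_ie_j}{\gcd(a_i,a_j)},\qquad 1\le i<j\le n.
\]

\medskip
\noindent\textbf{Markov bases.}
A set of moves $M$ is a \textit{Markov basis} if the binomials $x^{u^+}-x^{u^-}$ with $u\in M$ generate the toric ideal $I_A=\langle x^{z^+}-x^{z^-}: z\in\ker(A)\rangle$. By \cite[Theorem~3.1]{DS}, this holds if and only if any two points $y,y'\in\NN^n$ with $Ay=Ay'$ are joined by a walk in $\NN^n$ with steps in $\pm M$. In particular, a Markov basis spans the lattice $\ker(A)$, whose rank is $n-1$.

We call $A$ a \textit{complete intersection} if $I_A$ can be generated by $n-1$ elements. The ideal $I_A$ is homogeneous for the positive grading $\deg x_p=a_p$, so by the graded Nakayama lemma every inclusion-minimal Markov basis then has $n-1$ elements. A Markov basis with $n-1$ elements is a $\ZZ$-basis of $\ker(A)$.

\medskip
\noindent\textbf{Distance reduction.}
We use \cite[Definition~2.2]{CK} for the $1$-norm, with the signs written out as in \cite[Section~2.2]{CKM}.

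\begin{definition}
A move $u$ \textit{reduces the distance} of a move $z$, or simply \textit{reduces} $z$, if some $v\in\{u,-u\}$ satisfies
\[
\|z-v\|<\|z\| \qquad\text{and}\qquad \bigl(v^+\le z^+ \ \text{ or }\ v^-\le z^-\bigr).
\]
A set of moves reduces $z$ if one of its elements does. It is \textit{distance reducing} if it reduces every move.
\end{definition}

These notions are unaffected by changing the sign of $u$ or $z$, or by permuting the columns of $A$.

\begin{definition}
A vector $u$ is \textit{heavy} on a set $T\subseteq[n]$ if $\sum_{p\in T}|(u)_p|>\sum_{p\notin T}|(u)_p|$.
\end{definition}

\begin{lemma}\label{lem: heavy}
Let $v$ and $z$ be moves.
\begin{enumerate}
\item[(a)] If $v$ reduces $z$, then $v$ is heavy on $\supp(z)$.
\item[(b)] Suppose that $v$ is heavy on a set $T$ containing $\supp(v^+)$ or $\supp(v^-)$, and that $(v)_p$ lies weakly between $0$ and $(z)_p$ for every $p\in T$. Then $v$ reduces $z$.
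\end{enumerate}
\end{lemma}

\begin{proof}
(a) Passing from $z$ to $z\pm v$ lowers the absolute value of the $p$th coordinate by at most $|(v)_p|$ if $p\in\supp(z)$, and raises it by exactly $|(v)_p|$ otherwise.

(b) Passing from $z$ to $z-v$ lowers the absolute value of the $p$th coordinate by exactly $|(v)_p|$ if $p\in T$, and raises it by at most $|(v)_p|$ otherwise. So $\|z-v\|<\|z\|$. If $\supp(v^+)\subseteq T$ then $v^+\le z^+$, and if $\supp(v^-)\subseteq T$ then $v^-\le z^-$.
\end{proof}

\section{Complete intersection monomial curves}\label{sec: ci}

In this section we prove the main theorem. We work with sets $M=\{u_2,\dots,u_n\}$ of moves of the form
\begin{equation}\label{eqn: form}
u_k=-c_ke_k+\sum_{p=1}^n b_{k,p}\,e_p, \qquad\text{where } c_k>0,\quad b_{k,p}\ge 0,\quad b_{k,k}=0.
\end{equation}
Such a set is \textit{triangular} if $b_{k,p}=0$ whenever $p>k$. We put $u_1=0$ and $c_1=0$, so that $u_1$ is heavy on no set, and we consider the condition
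\begin{equation}\label{eqn: H}
\text{for all distinct } i,j\in[n], \text{ at least one of } u_i, u_j \text{ is heavy on } \{i,j\}. \tag{H}
\end{equation}

\begin{theorem}\label{thm: main}
For a minimal Markov basis $M$ of a complete intersection $A\in\ZZ^{1\times n}$, the following statements are equivalent:
\begin{enumerate}
\item $M$ is distance reducing,
\item $M$ reduces every circuit of $A$,
\item after permuting the columns of $A$ and changing the signs of some moves, $M$ is triangular and satisfies \eqref{eqn: H}.
\end{enumerate}
\end{theorem}

\begin{proof}
Circuits are moves, so $(1)\implies(2)$. Since $|M|=n-1$, Lemmas~\ref{lem: count} and~\ref{lem: order} below give $(2)\implies(3)$; note that \eqref{eqn: H} is preserved when the moves and the coordinates are relabelled by the same permutation. Lemma~\ref{lem: reduce} gives $(3)\implies(1)$.
\end{proof}

\subsection{Counting pivots}

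Call an index $p$ \textit{isolated} in a move $u$ if $\supp(u^+)=\{p\}$ or $\supp(u^-)=\{p\}$. If $u$ has an isolated index, we fix one for which $|(u)_p|$ is largest and call it the \textit{pivot} of $u$. Ties are broken arbitrarily.

\begin{lemma}\label{lem: count}
Let $M$ be a set of $n-1$ moves that reduces every circuit. After permuting the columns of $A$ and changing signs, $M$ has the form \eqref{eqn: form} and satisfies \eqref{eqn: H}.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eqn: pivot}
\text{a move $u$ that reduces $z_{i,j}$ is heavy on $\{i,j\}$ and has pivot $i$ or $j$.}
\end{equation}
Heaviness is Lemma~\ref{lem: heavy}(a). One of the nonzero vectors $u^+,u^-$ is bounded above by $z_{i,j}^+$ or $z_{i,j}^-$, so some $q\in\{i,j\}$ is isolated in $u$. Thus $u$ has a pivot $p$. If $p\notin\{i,j\}$, then $\supp(u)=\{p,q\}$ and $|(u)_p|\ge|(u)_q|$, which contradicts heaviness. This proves \eqref{eqn: pivot}.

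By \eqref{eqn: pivot}, the set of pivots of $M$ meets every two-element subset of $[n]$, so it has at least $n-1$ elements. As $|M|=n-1$, every move of $M$ has a pivot, the pivots are distinct, and exactly one index is not a pivot. Permute the columns so that this index is $1$. For $k\ge2$ let $u_k$ be the move with pivot $k$, with its sign chosen so that $\supp(u_k^-)=\{k\}$. This is the form \eqref{eqn: form}, and \eqref{eqn: H} follows from \eqref{eqn: pivot}.
\end{proof}

\subsection{Ordering the moves}

\begin{lemma}\label{lem: order}
A Markov basis $M=\{u_2,\dots,u_n\}$ of the form \eqref{eqn: form} becomes triangular when the moves and the coordinates are relabelled by a suitable permutation of $\{2,\dots,n\}$.
\end{lemma}

\begin{proof}
It suffices to find, in each nonempty set $S\subseteq\{2,\dots,n\}$, an index $p$ such that $b_{k,p}=0$ for all $k\in S$. Indeed, starting from $S=\{2,\dots,n\}$, we may then place $p$ last among the elements of $S$ and repeat with $S\setminus\{p\}$.

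Let $z=\sum_{k\in S}u_k$ and take a walk in $\NN^n$ from $z^-$ to $z^+$ with steps in $\pm M$. Since $M$ is a $\ZZ$-basis, each point of the walk is uniquely of the form $z^-+\sum_k\mu_ku_k$. Each step changes one coefficient by $\pm1$. At the start all coefficients vanish, and at the end $\mu_k=1$ for $k\in S$. Consider the first point with a positive coefficient, so that $\mu_p=1$ for one index $p$ and $\mu_k\le0$ for all $k\ne p$. Its $p$th coordinate gives
\[
0\le (z^-)_p-c_p+\sum_{k\ne p}\mu_kb_{k,p}\le (z^-)_p-c_p.
\]
Hence $(z)_p\le-c_p$. On the other hand, $(z)_p$ equals $\sum_{k\in S}b_{k,p}$ if $p\notin S$, and $-c_p+\sum_{k\in S}b_{k,p}$ if $p\in S$. Therefore $p\in S$ and $b_{k,p}=0$ for all $k\in S$.
\end{proof}

\subsection{Reducing an arbitrary move}

\begin{lemma}\label{lem: reduce}
A triangular Markov basis that satisfies \eqref{eqn: H} is distance reducing.
\end{lemma}

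\begin{proof}
Write a given move as $z=\sum_{k=2}^n\lambda_ku_k$ with $\lambda_k\in\ZZ$. Let $j$ be the largest index with $\lambda_j\neq0$. Replacing $z$ by $-z$ if necessary, we assume $\lambda_j>0$. Put $\lambda_1=-1$, which is harmless as $u_1=0$, and let $i$ be the largest index with $\lambda_i<0$. Then $i<j$. Triangularity gives
\begin{equation}\label{eqn: coordinates}
(z)_p=-\lambda_pc_p+\sum_{k>p}\lambda_kb_{k,p}\qquad\text{for all }p\in[n],
\end{equation}
and so, by the choice of $i$ and $j$,
\[
(z)_j\le-c_j \qquad\text{and}\qquad (z)_i\ge c_i+b_{j,i}.
\]
In positions $(i,j)$, the vector $u_j$ has entries $(b_{j,i},-c_j)$ and the vector $-u_i$ has entries $(c_i,0)$. All of these lie weakly between $0$ and the corresponding entry of $z$. By \eqref{eqn: H}, some $v\in\{u_j,-u_i\}$ is heavy on $T=\{i,j\}$. In particular $v\ne0$, and $\supp(v^-)=\{j\}$ or $\supp(v^+)=\{i\}$. By Lemma~\ref{lem: heavy}(b), the move $v$ reduces $z$.
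\end{proof}

The proof of Theorem~\ref{thm: main} is now complete.

\begin{example}
Take $A=\begin{pmatrix}3&5&9\end{pmatrix}$ with the two minimal Markov bases of \cite[Example~2.5]{CK}. Both moves of $\{(5,-3,0),(3,0,-1)\}$ have pivot $1$, so neither reduces $z_{2,3}$. The moves of $\{(3,0,-1),(2,-3,1)\}$ have pivots $1$ and $2$. In the column order $\begin{pmatrix}9&3&5\end{pmatrix}$ they become, up to sign,
\[
u_2=(1,-3,0)\quad\text{and}\quad u_3=(1,2,-3).
\]
Here $u_2$ is heavy on $\{1,2\}$ and $\{2,3\}$, and $u_3$ is heavy on $\{1,3\}$. So the second basis is distance reducing.
\end{example}

\section{Gluings of the first kind}\label{sec: first kind}

In this section we recover \cite[Theorems~5.1 and~4.3]{CK}, the two results from which the main theorem was originally deduced. Following \cite{CK}, we say that $A$ admits a \textit{gluing of the first kind} if its columns can be ordered so that, for each $k\ge2$, the positive generator of the group $(\ZZ a_1+\dots+\ZZ a_{k-1})\cap\ZZ a_k$ lies in $\NN a_1+\dots+\NN a_{k-1}$.

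\begin{corollary}
A complete intersection $A \in \ZZ^{1\times n}$ admits a gluing of the first kind whenever one of its minimal Markov bases reduces every circuit.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm: main} we may take the basis to be triangular, so $c_ka_k=\sum_{p<k}b_{k,p}a_p$ lies in $\NN a_1+\dots+\NN a_{k-1}$. If $ta_k\in\ZZ a_1+\dots+\ZZ a_{k-1}$, then some element of $\ker(A)$ is supported in $[k]$ and has $k$th coordinate $t$. By triangularity it is an integer combination of $u_2,\dots,u_k$, so $c_k$ divides $t$. Thus $c_ka_k$ is the required generator.
\end{proof}

A Markov basis may be triangular for several orders of the columns, and Theorem~\ref{thm: main} chooses a convenient one. The conditions of \cite[Definition~4.2]{CK} apply to any triangular form with $a_1<a_2$. In our terminology, condition $R_{i,j}$ asks for at least one of the following:
\begin{enumerate}
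\item[(i)] $u_i$ is heavy on $\{i\}$,
\item[(ii)] for some $\ell$ with $i<\ell<j$, the move $u_\ell$ has support $\{i,\ell\}$ and is heavy on $\{i\}$,
\item[(iii)] $u_j$ is heavy on $\{i,j\}$.
\end{enumerate}

\begin{proposition}
Assume $a_1<a_2$. A triangular Markov basis $M=\{u_2,\dots,u_n\}$ is distance reducing if and only if $R_{i,j}$ holds for all $2\le i<j\le n$.
\end{proposition}

\begin{proof}
Suppose that $M$ is distance reducing, and fix $2\le i<j\le n$. By the proof of Lemma~\ref{lem: count}, the moves have distinct pivots and exactly one index $r$ is not a pivot. The pivot of $u_k$ lies in $[k]$, although it may now differ from $k$. So the pivots of $u_2,\dots,u_j$ cover all but one element of $[j]$. It is enough to find $m\le j$ such that $u_m$ is heavy on $\{i,j\}$ and has pivot $i$ or $j$. For then $m\ge i$, and the cases $m=i$, $i<m<j$ and $m=j$ give (i), (ii) and (iii) respectively.

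If $r\le j$, then every pivot in $[j]$ belongs to one of $u_2,\dots,u_j$, so by \eqref{eqn: pivot} a move that reduces $z_{i,j}$ will do. If $r>j$, choose $m\le j$ such that $u_m$ has pivot $p\in\{i,j\}$. By \eqref{eqn: pivot}, the move that reduces $z_{p,r}$ is $u_m$, and it is heavy on $\{p,r\}$. As $(u_m)_r=0$, it is heavy on $\{p\}$ and hence on $\{i,j\}$.

Conversely, assume the conditions $R_{i,j}$. They also hold for $i=1$: use (iii) if $j=2$, and (ii) with $\ell=2$ if $j>2$, noting that $a_1<a_2$ gives $b_{2,1}>c_2$. Given a move $z$, choose its sign and define $\lambda_k$, $i$ and $j$ as in the proof of Lemma~\ref{lem: reduce}, so that $(z)_i\ge c_i$ and $(z)_j\le-c_j$. Let $p$ be the largest index with $i<p<j$ such that $\lambda_p=0$ and $u_p$ is not heavy on $\{p\}$. If there is none, let $p=i$. By \eqref{eqn: coordinates}, we have $(z)_p\ge b_{k,p}$ for every $k>p$ with $\lambda_k>0$. Each alternative of $R_{p,j}$ now lets us apply Lemma~\ref{lem: heavy}(b). In case (i) we must have $p=i$, and we take $v=-u_i$ and $T=\{i\}$. In case (ii) the move $u_\ell$ is not heavy on $\{\ell\}$, so $\lambda_\ell>0$ by the choice of $i$ and $p$, and we take $v=u_\ell$ and $T=\{p\}$. In case (iii) we take $v=u_j$ and $T=\{p,j\}$.
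\end{proof}

\section{Discussion}\label{sec: discussion}

\noindent\textbf{The hypotheses.}
The count in Lemma~\ref{lem: count} needs $|M|=n-1$, and \cite[Example~6.1]{CK} shows that the circuit test can fail for curves that are not complete intersections. Lemma~\ref{lem: order} is the one place where $M$ must be a Markov basis and not just a $\ZZ$-basis of $\ker(A)$. This hypothesis cannot be dropped either.

\begin{example}
For $A=\begin{pmatrix}3&4&5\end{pmatrix}$, the moves $(3,-1,-1)$ and $(-1,2,-1)$ form a $\ZZ$-basis of $\ker(A)$. The first reduces $z_{1,2}$ and $z_{1,3}$, and the second reduces $z_{2,3}$. Neither can be applied at $(2,1,0)$ or at $(0,0,2)$, so neither reduces $(2,1,-2)$.
\end{example}

\noindent\textbf{Weighted norms.}
Clarke and Kosta ask how their results extend to other metrics \cite[Section~9.1]{CK}. Theorem~\ref{thm: main} holds for every norm $\|z\|=\sum_pw_p|(z)_p|$ with positive real weights $w_p$. One replaces $|(u)_p|$ by $w_p|(u)_p|$ in the definitions of heaviness and of the pivot, and makes the same replacement in the proofs of Lemmas~\ref{lem: heavy} and~\ref{lem: count}. The proofs of Lemmas~\ref{lem: order} and~\ref{lem: reduce} are unchanged.

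\end{document}
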